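\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\Iks}{\widehat I_{\mathrm{ks}}}

\title{Integral estimation from a Markovian design: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A function is recorded along the path of a Markov chain whose law is unknown, and its integral
is estimated by dividing each record by a kernel estimate of the stationary density.
Aza\"{\i}s, Delyon and Portier proved a rate of convergence for this estimator that can beat
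the Monte Carlo rate. We give a short proof of their theorem. The density estimate matters only
at the observed points, so Bernstein's inequality and a union bound can replace empirical
process theory. The other terms are handled by second moments of martingales. The argument
needs only two moments of the return time, allows any initial distribution, and places no
condition on the shape of the kernel.
\end{abstract}

\section{Introduction}

A drifting instrument reports a physical quantity at locations that nobody has chosen. Some
regions are visited much more often than others, so the plain mean of the reports is a poor
guide to the spatial average. A natural remedy is to discount each report by the local density
of visits, estimated from the trajectory itself.

More formally, let $\varphi:\R^d\to\R$ vanish outside a compact set $Q$, and let
$X_0,X_1,\ldots$ be a Markov chain in $\R^d$ with unknown stationary density $\pi$. From the
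pairs $(X_i,\varphi(X_i))$, $1\leqslant i\leqslant n$, the integral $I_0=\int\varphi(x)\,dx$ is
estimated by
\[
\Iks=\frac1n\sum_{i=1}^n\frac{\varphi(X_i)}{\widehat\pi(X_i)},\qquad
\widehat\pi(x)=\frac1n\sum_{j=1}^nK_h(x-X_j),
\]
where $K_h=h^{-d}K(\cdot/h)$, $K$ is a kernel and $h=h_n\to0$. Terms with $X_i\notin Q$ count
as $0$.

For independent points, this estimator was studied by \cite{DP}, and nonasymptotic bounds were
given by \cite{CP}. The Markov case is the main result of \citet[Theorem 8]{ADP}. If $\varphi$
and $\pi$ have regularities $s$ and $r$, the return time to a small set has a moment of order
$p>3$, and $nh^{dp/(p-1)}/\log n\to\infty$, then
\begin{equation}\label{eq:rate}
\Iks-I_0=O_{\P}\big(h^r+n^{-1}h^{-d}+n^{-1/2}h^s\big).
\end{equation}
When $r>d$, a suitable bandwidth makes this $o_\P(n^{-1/2})$.

The hardest part of that proof is to keep the denominators away from $0$. It is done by showing
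that $\widehat\pi$ concentrates uniformly over $\R^d$, using VC classes and their preservation
properties, an inequality of \cite{EM}, and the random selection of one point in each
regeneration block. \cite{BP} later obtained uniform rates through a Rademacher complexity for
blocks, again for VC classes. We know of no proof of \eqref{eq:rate} for Markov chains that
avoids such tools.

The purpose of this paper is to give one (Theorem~\ref{th:main}). It has three ingredients.
\begin{enumerate}[(i)]
\item The estimator involves $\widehat\pi$ only at $X_1,\ldots,X_n$. Each of these points is
independent of all regeneration blocks but its own. After long blocks are truncated, the scalar
Bernstein inequality and a union bound control all $n$ denominators. No supremum over a class
of functions appears.
\item We centre each block by its own length and stop at the block that contains time $n$. The
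centred empirical measure is then a stopped martingale, up to a measure of bounded mass. This
removes the need to estimate the number of blocks, to renormalise the estimator, or to change
the initial measure.
\item In this notation the error splits into four terms in three lines. The quadratic term is
already degenerate, and the supremum norm of its kernel is enough to bound it.
\end{enumerate}
Apart from the splitting construction, the probabilistic results we quote are the maximal
inequalities of Doob and Bernstein.

Most of the individual devices have precedents. The linearisation of $1/\widehat\pi$ is that of
\cite{DP} and \cite{ADP}. The latter paper also truncates long blocks, and leaves one block out
to bound the mean square of the density error; we follow it on both points. Conditioning on a
sample point before taking a union bound is standard for independent data, for instance for
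degrees in random geometric graphs \citep{Bungert}. The decomposition in (ii) is used for
linear statistics by \cite{LMN}. Block methods for $U$-statistics are developed in \cite{BC},
and \cite{FMPV} prove a supremum-norm variance bound under ergodicity assumptions. Our
contribution is to combine these devices so that uniform convergence is never needed.

Section~\ref{s:regen} sets up the regeneration blocks, and section~\ref{s:density} states what
we need about the density estimator. The theorem is proved in section~\ref{s:main}. The
auxiliary statements are proved in appendices~\ref{a:regen} and~\ref{a:density}.

\section{Regeneration}\label{s:regen}

The chain has a Borel state space $\mathcal E\subset\R^d$, transition probability $P$ and an
arbitrary initial measure $\nu$. We write $\P$ for $\P_\nu$. For a set $A$, let
$\tau_A=\min\{i\geqslant1:X_i\in A\}$. We assume that there are a set $A$, a probability measure
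$\kappa$, and numbers $\lambda\in(0,1)$ and $p\geqslant2$ such that
\begin{equation}\label{eq:chain}
\P_x(\tau_A<\infty)=1\ \ (x\in\mathcal E),\qquad
P(x,\cdot)\geqslant\lambda\kappa\ \ (x\in A),\qquad
\sup_{x\in A}\E_x[\tau_A^p]<\infty .
\end{equation}

We use the splitting of \cite{Num} and \cite{AN}. Whenever $X_i\in A$, toss an independent coin
$Y_i$ with $\P(Y_i=1)=\lambda$. Draw $X_{i+1}$ from $\kappa$ if $Y_i=1$, and from
$(P(X_i,\cdot)-\lambda\kappa)/(1-\lambda)$ otherwise. When $X_i\notin A$, set $Y_i=0$ and use $P$.
Then $(X_i)$ is a Markov chain with transition $P$ for the filtration
$\mathcal G_i=\sigma(X_0,\ldots,X_i,Y_0,\ldots,Y_{i-1})$.

The set $A$ is visited infinitely often, so the times $i\geqslant1$ with $Y_i=1$ form an infinite
sequence $T_0<T_1<\cdots$. They cut the path into blocks
\[
B_0=(X_1,\ldots,X_{T_0}),\qquad B_k=(X_{T_{k-1}+1},\ldots,X_{T_k}),\quad k\geqslant1 .
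\]
The blocks are independent, and $B_1,B_2,\ldots$ have a common law that does not depend on
$\nu$. For $k\geqslant1$, let $\theta_k=T_k-T_{k-1}$ be the length of $B_k$ and let
$\xi_k=\sum_{i=T_{k-1}+1}^{T_k}\delta_{X_i}$ be its occupation measure.

\begin{lemma}\label{l:moment}
Under \eqref{eq:chain}, $\E[\theta_1^p]<\infty$.
\end{lemma}

In particular $\alpha=\E[\theta_1]$ is finite. By Kac's formula \citep[chapter 10]{MT}, the
chain then has a unique invariant probability $\pi$, and
\begin{equation}\label{eq:kac}
\E[\xi_k(f)]=\alpha\,\pi(f)
\end{equation}
for all bounded or nonnegative $f$. Hence the signed measures
\[
\eta_k=\xi_k-\theta_k\pi,\qquad k\geqslant1,
\]
are independent, identically distributed and centred. Their total variation satisfies
$\|\eta_k\|\leqslant2\theta_k$.

Let $\mu_n=n^{-1}\sum_{i=1}^n\delta_{X_i}$ and $\Delta_n=\mu_n-\pi$. Put
$N=\min\{k\geqslant0:T_k\geqslant n\}$. Then $N<n$, and the event $\{k\leqslant N\}=\{T_{k-1}<n\}$
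depends only on $B_0,\ldots,B_{k-1}$. The blocks $B_1,\ldots,B_N$ cover the times
$T_0+1,\ldots,T_N$, so
\begin{equation}\label{eq:blocks}
n\Delta_n=W+\rho,\qquad W=\sum_{k=1}^n\1_{\{k\leqslant N\}}\,\eta_k,\qquad
\|\rho\|\leqslant2R,\qquad R=T_0+(T_N-n).
\end{equation}
Moreover $R=O_\P(1)$. Indeed, a given time $j<n$ equals at most one $T_{k-1}$, and $\theta_k$ is
independent of $T_{k-1}$. So for every integer $t\geqslant 0$,
\[
\P(T_N-n>t)\leqslant\P(T_0>t)+\sum_{j<n}\P(\theta_1>n-j+t)
\leqslant\P(T_0>t)+\sum_{l>t}\P(\theta_1>l),
\]
and the last bound is free of $n$ and tends to $0$ as $t\to\infty$.

For a bounded function $f$, write $f_\infty=\sup|f|$ and $\sigma(f)=\E[\eta_1(f)^2]^{1/2}$.

\begin{lemma}\label{l:forms}
Assume \eqref{eq:chain}. For any nonrandom bounded measurable functions $f_n$ on $\R^d$ and
$F_n$ on $\R^d\times\R^d$,
\[
\Delta_n(f_n)=O_\P\big(n^{-1/2}\sigma(f_n)+n^{-1}f_{n,\infty}\big),\qquad
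(\Delta_n\otimes\Delta_n)(F_n)=O_\P\big(n^{-1}F_{n,\infty}\big).
\]
\end{lemma}

\section{Convergence of density estimators}\label{s:density}

From now on the invariant probability has a Lebesgue density, also denoted by $\pi$. We write
$f_h=f*K_h$, and $\|\cdot\|_q$ for the norm of $L_q(\R^d)$. The error $\widehat\pi-\pi$ is the sum
of a bias $\pi_h-\pi$ and a fluctuation $\widehat\pi-\pi_h$, which we treat in turn.

\subsection{Approximation}

For $t>0$, let $\lfloor t\rfloor$ be the largest integer strictly below $t$. As in \cite{ADP},
the Nikolski class $\mathcal H_q(t,M)$ consists of the $\lfloor t\rfloor$ times differentiable
functions $f$ such that $f_\infty\leqslant M$ and
\begin{equation}\label{eq:nik}
\|\partial^lf(\cdot+u)-\partial^lf\|_q\leqslant M|u|_1^{\,t-\lfloor t\rfloor},
\qquad u\in\R^d,\quad |l|\leqslant\lfloor t\rfloor .
\end{equation}
Here $l$ is a multi-index and $|\cdot|_1$ is the $\ell_1$-norm. We consider bounded even kernels
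such that
\begin{equation}\label{eq:kernel}
\int(1+|u|^r)|K(u)|\,du<\infty,\qquad\int K(u)\,du=1,\qquad\int u^lK(u)\,du=0\quad(0<|l|<r).
\end{equation}

\begin{lemma}\label{l:approx}
Let $\varphi\in\mathcal H_q(s,M)$ and $\pi\in\mathcal H_q(r,M)$ for every $q\geqslant1$, with $\pi$
continuous and $\pi\geqslant b>0$ on $Q$. Set $\psi=\varphi/\pi$ on $Q$ and $\psi=0$ elsewhere.
Under \eqref{eq:kernel},
\[
\sup_x|\pi(x)-\pi_h(x)|=O(h^r),\qquad\|\psi-\psi_h\|_\infty=O(h^{r\wedge s}).
\]
\end{lemma}

\subsection{Concentration at the design points}

The bandwidth is required to satisfy, with the same $p$ as in \eqref{eq:chain},
\begin{equation}\label{eq:band}
h\to0,\qquad nh^{dp/(p-1)}/\log n\to\infty .
\end{equation}
The next statement is all that we need to know about the fluctuation.

\begin{proposition}\label{p:design}
Assume \eqref{eq:chain} and \eqref{eq:band}. Let $\pi$ be bounded and let $K$ be bounded and
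integrable. Then $D=\widehat\pi-\pi_h$ satisfies
\[
\text{\rm(i)}\quad\max_{1\leqslant i\leqslant n}|D(X_i)|=o_\P(1),\qquad\qquad
\text{\rm(ii)}\quad\mu_n(D^2)=O_\P(n^{-1}h^{-d}).
\]
\end{proposition}

\section{Main result}\label{s:main}

We work under the following assumptions, for some $r,s,M,b>0$.
\begin{enumerate}[({A}1)]
\item The function $\varphi$ vanishes outside the compact set $Q$ and belongs to
$\mathcal H_q(s,M)$ for every $q\geqslant1$.
\item The density $\pi$ is continuous, belongs to $\mathcal H_q(r,M)$ for every $q\geqslant1$, and
satisfies $\pi\geqslant b$ on $Q$.
\item The kernel $K$ is bounded, even and satisfies \eqref{eq:kernel}.
\item Conditions \eqref{eq:chain} and \eqref{eq:band} hold for some $p\geqslant2$.
\end{enumerate}

The first two assumptions are those of \cite{ADP}. That paper also requires that $p>3$, that
$\nu\ll\pi$, that $K$ have order greater than $s$ and be a radial or product kernel built from a
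function of bounded variation, and that
\begin{equation}\label{eq:boundary}
\inf_{x\in Q}(\1_Q*K_h)(x)\geqslant c>0\quad\text{for all small }h .
\end{equation}
None of this is needed for Theorem~\ref{th:main}.\footnote{One may read the continuity
assumption of \cite{ADP} as applying only on $Q$. This changes nothing. The density has a
continuous version by appendix~\ref{a:approx}. Condition \eqref{eq:boundary} forces $Q$ to have
positive measure in every neighbourhood of each of its points, so that version is also at least
$b$ on $Q$.} The condition $\int|u|^r|K|<\infty$ is implicit there. It is not listed with the
theorem, but the proof uses it through Lemma~1 of that paper, and its Corollary~7 even takes $K$
with bounded support. We check at the end of this section that it cannot be omitted.

\begin{theorem}\label{th:main}
Under {\rm(A1)--(A4)}, for every initial measure $\nu$,
\[
\Iks-I_0=O_{\P_\nu}\big(h^r+n^{-1}h^{-d}+n^{-1/2}h^s\big).
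\]
\end{theorem}

\begin{proof}
By Lemma~\ref{l:approx}, there is $b'>0$ such that, for large $n$,
\begin{equation}\label{eq:lower}
\pi\geqslant b'\quad\text{and}\quad\pi_h\geqslant b'\quad\text{on }Q.
\end{equation}
By Proposition~\ref{p:design}(i), with probability tending to $1$ we have
$\widehat\pi(X_i)\geqslant b'/2$ for all $i\leqslant n$ with $X_i\in Q$. We work on this event.

Let $\psi=\varphi/\pi$ and $g=\varphi/\pi^2$, both extended by $0$ outside $Q$, and let
$\beta=\pi_h-\pi$. These functions are bounded, uniformly in $n$. Since
$\widehat\pi-\pi=D+\beta$,
\[
\frac{\varphi}{\widehat\pi}=\psi-g\,(D+\beta)+\frac{g\,(D+\beta)^2}{\widehat\pi}.
\]
Integrate this against $\mu_n$. We have $I_0=\pi(\psi)$. Also $D=K_h*\Delta_n$ and $K$ is even,
so Fubini's theorem gives $\pi(gD)=\int\psi D\,dx=\Delta_n(\psi_h)$. Therefore
\begin{equation}\label{eq:decomp}
\Iks-I_0=\underbrace{\Delta_n(\psi-\psi_h)}_{J_1}-\underbrace{\Delta_n(gD)}_{J_2}
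-\underbrace{\mu_n(g\beta)}_{J_3}
+\underbrace{\mu_n\big(g\,(D+\beta)^2/\widehat\pi\big)}_{J_4}.
\end{equation}

\paragraph{Step 1.} $J_1=O_\P\big(n^{-1/2}\sigma(\psi-\psi_h)+n^{-1}\big)$.

This is the first bound of Lemma~\ref{l:forms}.

\paragraph{Step 2.} $J_2=O_\P(n^{-1}h^{-d})$.

We have $J_2=(\Delta_n\otimes\Delta_n)(F)$ with $F(x,y)=g(x)K_h(x-y)$, and
$F_\infty\leqslant g_\infty K_\infty h^{-d}$. Apply the second bound of Lemma~\ref{l:forms}.

\paragraph{Step 3.} $|J_3|+|J_4|=O_\P\big(\int_Q|\beta|\,dx+n^{-1}h^{-d}\big)$.

Since $\beta$ is bounded and the denominators are at least $b'/2$, we have
$|J_3|+|J_4|\leqslant C\mu_n(\1_Q|\beta|)+C\mu_n(D^2)$ for a constant $C$. The second term is
covered by Proposition~\ref{p:design}(ii). For the first, \eqref{eq:kac} gives
\[
\mu_n(\1_Q|\beta|)\leqslant\frac{T_0\beta_\infty}{n}+\frac1n\sum_{k=1}^n\xi_k(\1_Q|\beta|)
=O_\P\Big(n^{-1}+\int_Q|\beta|\,dx\Big).
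\]

\paragraph{Conclusion.} The three steps give
\begin{equation}\label{eq:general}
\Iks-I_0=O_\P\Big(\int_Q|\pi-\pi_h|\,dx+n^{-1}h^{-d}+n^{-1/2}\sigma(\psi-\psi_h)\Big).
\end{equation}
By \eqref{eq:kac}, any given Lebesgue null set is almost surely missed by $B_1$. Hence
$\sigma(f)\leqslant2\E[\theta_1^2]^{1/2}\|f\|_\infty$. Lemma~\ref{l:approx} now yields the rate
$h^r+n^{-1}h^{-d}+n^{-1/2}h^{r\wedge s}$, and
$n^{-1/2}h^{r\wedge s}\leqslant h^r+n^{-1/2}h^s$.
\end{proof}

The two paragraphs below are complements and play no part in the proof of the theorem.

\paragraph{Functions with jumps.}
Asking for \eqref{eq:nik} for every $q$ rules out jumps, although \cite{ADP} discuss densities
that jump at the boundary of $Q$. Our argument covers these too, because \eqref{eq:general} used
(A1) and (A2) only through \eqref{eq:lower} and the boundedness of $\varphi$ and $\pi$.

\begin{corollary}\label{c:rough}
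Assume {\rm(A3)} and {\rm(A4)}. Let $\varphi$ be bounded and vanish outside $Q$, and let
$\pi\geqslant b$ on $Q$. The conclusion of Theorem~\ref{th:main} holds in each of the following
cases.
\begin{enumerate}[\rm(a)]
\item The density $\pi$ is continuous on $Q$, vanishes outside $Q$, and belongs to
$\mathcal H_q(r,M)$ for some $q\geqslant1$ and $r\leqslant1$; and \eqref{eq:boundary} holds.
\item We have $p\geqslant3$, $\varphi\in\mathcal H_4(s,M)$ and $\pi\in\mathcal H_4(r,M)$; the
derivatives appearing in \eqref{eq:nik} are bounded; and $\pi$ is uniformly continuous.
\end{enumerate}
\end{corollary}

\begin{proof}
For $f\in\mathcal H_q(t,M)$ with $t\leqslant r$, the remainder in Taylor's expansion of
$f(\cdot-hu)$ to order $\lfloor t\rfloor$ has $L_q$-norm at most $C|hu|^t$, by its integral form
and Minkowski's inequality. Integrating against $K$ gives $\|f-f_h\|_q=O(h^t)$. So in both cases
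the first term of \eqref{eq:general} is $O(h^r)$. It remains to check \eqref{eq:lower} and to
bound the last term.

(a) By uniform continuity on $Q$, the difference $\pi_h-\pi\cdot(\1_Q*K_h)$ tends to $0$
uniformly on $Q$. This gives \eqref{eq:lower}. The last term is $O(n^{-1/2})$, and
$n^{-1/2}\leqslant h^d+n^{-1}h^{-d}\leqslant h^r+n^{-1}h^{-d}$ for $h\leqslant1$.

(b) Here $\pi_h\to\pi$ uniformly, which gives \eqref{eq:lower}. We have
$\xi_1(|f|)^2\leqslant\theta_1^{3/2}\xi_1(f^4)^{1/2}$, so the Cauchy--Schwarz inequality and
\eqref{eq:kac} give $\sigma(f)\leqslant C\|f\|_4$. It is thus enough to show that
$\psi\in\mathcal H_4(r\wedge s,M')$ for some $M'$.

Write $r\wedge s=k+\gamma$ with $k=\lfloor r\wedge s\rfloor$. Write also
$\psi=\varphi\,G(\pi)$, where $G$ is smooth and $G(v)=1/v$ for $v\geqslant b$. A derivative of
$\psi$ of order at most $k$ is a smooth function of the derivatives of $\varphi$ and $\pi$ of
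order at most $k$. As these are bounded, it is a Lipschitz function of them. For
$|u|\leqslant1$, each of them has increments $O(|u|^\gamma)$ in $L_4$ of a bounded neighbourhood
of $Q$, either by \eqref{eq:nik} or because its gradient is bounded. This gives \eqref{eq:nik}
for $\psi$ when $|u|\leqslant1$. The case $|u|>1$ is immediate, since the derivatives of $\psi$
are bounded and vanish outside $Q$.
\end{proof}

Case (b) also applies, when $p\geqslant3$, if the constant $M$ in (A1) and (A2) is allowed to
depend on $q$. Indeed, increments of order $|u|^\gamma$ in $L_q$ imply H\"older continuity with
exponent $\gamma-d/q$ when this is positive \citep{Nik}, and the derivatives are then bounded as
in appendix~\ref{a:approx}.

\paragraph{The moment condition on the kernel.}
Take $d=1$, $r=s=1/2$, $h=n^{-1/2}$ and $K(u)=\frac18(1+|u|)^{-5/4}$. Let the $X_i$ be
independent, with a smooth compactly supported density that equals its maximum on $Q=[0,1]$. Let
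$\varphi\geqslant0$ be smooth with support $Q$. All the hypotheses discussed above hold, except
$\int|u|^r|K|<\infty$. The tail of $K$ gives $\pi-\pi_h\geqslant c\,h^{1/4}$ on $Q$. In
\eqref{eq:decomp}, the terms $J_1$ and $J_2$ are $O_\P(n^{-1/2})$, while $J_4\geqslant0$ and
$-J_3\geqslant c\,h^{1/4}\mu_n(g)$. The error is therefore at least of order $n^{-1/8}$, whereas
\eqref{eq:rate} would give $n^{-1/4}$.

\appendix

\section{Regeneration-based bounds}\label{a:regen}

\subsection{Proof of Lemma \ref{l:moment}}

Start the chain at some $x\in A$, and let $0=t_0<t_1<\cdots$ be its visits to $A$. Let $E_j$ be
the event that $Y_{t_i}=0$ for all $1\leqslant i<j$. Then
\[
T_0\leqslant\sum_{j\geqslant0}(t_{j+1}-t_j)\1_{E_j},\qquad
E_j\in\mathcal G_{t_j},\qquad\P_x(E_j)=(1-\lambda)^{(j-1)_+}.
\]
By Minkowski's inequality and the strong Markov property at $t_j$,
\[
\E_x[T_0^p]^{1/p}\leqslant\sup_{y\in A}\E_y[\tau_A^p]^{1/p}
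\sum_{j\geqslant0}(1-\lambda)^{(j-1)_+/p}<\infty .
\]
Given the event $\{Y_0=1\}$, which has probability $\lambda$, the variable $T_0$ has the law of
$\theta_1$. Hence $\E[\theta_1^p]\leqslant\lambda^{-1}\E_x[T_0^p]<\infty$.\qed

\subsection{Proof of Lemma \ref{l:forms}}

We use \eqref{eq:blocks} and drop the index $n$ from $f_n$ and $F_n$. The variables
$\1_{\{k\leqslant N\}}\eta_k(f)$ are martingale differences for the filtration of the blocks, so
$\E[W(f)^2]\leqslant n\sigma(f)^2$. Also $|\rho(f)|\leqslant2Rf_\infty$. This proves the first
bound.

For the second, we may assume that $F$ is symmetric and $F_\infty\leqslant1$. Since
$\|n\Delta_n\|\leqslant2n$ and $\|W\|\leqslant2n+2R$,
\[
\big|n^2(\Delta_n\otimes\Delta_n)(F)-(W\otimes W)(F)\big|\leqslant2R\,(4n+2R)=O_\P(n).
\]
Put $F_{kl}=(\eta_k\otimes\eta_l)(F)$, so that $|F_{kl}|\leqslant4\theta_k\theta_l$ and
\[
(W\otimes W)(F)=\sum_{k=1}^NF_{kk}+2\sum_{k=1}^n\1_{\{k\leqslant N\}}\sum_{l<k}F_{kl}.
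\]
The first sum is at most $4\sum_{k=1}^n\theta_k^2=O_\P(n)$ in absolute value. The second is a sum
over $k$ of martingale differences. Given $B_k$, the variables $F_{kl}$, $l<k$, are independent
and centred. So the second moment of the double sum is at most
$\sum_{l<k\leqslant n}\E[F_{kl}^2]\leqslant8n^2\E[\theta_1^2]^2$. Hence
$(W\otimes W)(F)=O_\P(n)$.\qed

\section{Proofs of section \ref{s:density}}\label{a:density}

\subsection{Proof of Lemma \ref{l:approx}}\label{a:approx}

Let $\mathcal C^t$ be the H\"older space of functions whose derivatives up to order
$\lfloor t\rfloor$ are bounded and H\"older with exponent $t-\lfloor t\rfloor$. Suppose that
$f\in\mathcal H_q(t,M)$ for every $q$. Letting $q\to\infty$ shows that \eqref{eq:nik} holds with
$q=\infty$. So the derivatives up to order $\lfloor t\rfloor$ of the mollifications of $f$ are
H\"older with constant $M$. They are also uniformly bounded, by induction on the order: if one
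of them, $w$, is bounded, then the mean value theorem on unit segments gives
$|\partial_jw|\leqslant2w_\infty+M$. By the Arzel\`a--Ascoli theorem, $f$ agrees almost
everywhere with an element of $\mathcal C^t$.

Thus $\pi\in\mathcal C^r$, and $\varphi$ agrees almost everywhere with an element of
$\mathcal C^s$. Write $\psi=\varphi\,G(\pi)$, where $G$ is smooth and $G(v)=1/v$ for
$v\geqslant b$. By the product and chain rules, $\psi$ agrees almost everywhere with an element of
$\mathcal C^{r\wedge s}$.

Finally, let $f\in\mathcal C^t$ with $t\leqslant r$. By Taylor's formula, $f(x-hu)-f(x)$ is a
polynomial in $u$ of degree less than $r$, with no constant term, plus a remainder at most
$C|hu|^t$. Integrating against $K$ and using \eqref{eq:kernel} gives $\sup|f-f_h|=O(h^t)$.\qed

\subsection{Proof of Proposition \ref{p:design}}

Set $U_l(x)=\eta_l(K_h(x-\cdot))$, $H=2K_\infty h^{-d}$ and $C_0=2\pi_\infty\|K\|_1$. For fixed
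$x$, the variables $U_l(x)$, $l\geqslant1$, are independent and centred. The integral of
$|K_h(x-y)|$ against $\pi$, in either variable, is at most $C_0/2$. Together with
\eqref{eq:kac} and $\|\eta_l\|\leqslant2\theta_l$, this gives
\begin{equation}\label{eq:U}
|U_l(x)|\leqslant H\theta_l,\qquad\E|U_l(x)|\leqslant C_0\alpha,\qquad
\int|U_l|\,d\pi\leqslant C_0\theta_l .
\end{equation}
By \eqref{eq:blocks}, for every $x$,
\begin{equation}\label{eq:D}
n|D(x)|\leqslant\Big|\sum_{l=1}^NU_l(x)\Big|+HR .
\end{equation}

\paragraph{Proof of (i).}
We use Bernstein's inequality in its maximal form \citep[Theorem 1.6]{Fre}. If
$Z_1,\ldots,Z_n$ are independent and centred, with $|Z_l|\leqslant c$ and
$\sum_l\E[Z_l^2]\leqslant v$, then
\[
\P\Big(\max_{j\leqslant n}\Big|\sum_{l\leqslant j}Z_l\Big|\geqslant t\Big)
\leqslant2\exp\Big(-\frac{t^2}{2(v+ct)}\Big).
\]

We truncate at length $m=h^{-d/(p-1)}$. Condition \eqref{eq:band} says exactly that
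$m\to\infty$ and $Hm=o(n/\log n)$. Define
\[
U_l'(x)=U_l(x)\1_{\{\theta_l\leqslant m\}}-\E\big[U_l(x)\1_{\{\theta_l\leqslant m\}}\big].
\]
By \eqref{eq:U}, we have $|U'_l(x)|\leqslant2Hm$ and $\E[U_l'(x)^2]\leqslant C_0\alpha Hm$. Since
$U_l(x)$ is centred, the cost of the truncation is bounded, for all $x$ at once, by
\[
\sum_{l=1}^n|U_l(x)-U_l'(x)|\leqslant
L:=H\sum_{l=1}^n\Big(\theta_l\1_{\{\theta_l>m\}}+\E\big[\theta_l\1_{\{\theta_l>m\}}\big]\Big).
\]
As $Hm^{1-p}=2K_\infty$, Lemma~\ref{l:moment} gives
$\E[L]/n\leqslant4K_\infty\E[\theta_1^p\1_{\{\theta_1>m\}}]\to0$.

For $k\geqslant0$, let
\[
S'_k(x)=\max_{j\leqslant n}\Big|\sum_{1\leqslant l\leqslant j,\ l\neq k}U'_l(x)\Big| .
\]
By \eqref{eq:D}, for all $k$ and $x$,
\[
n|D(x)|\leqslant S'_k(x)+\big(2Hm+L+HR\big).
\]
The bracket does not depend on $k$ or $x$, and it is $o_\P(n)$. Fix $\varepsilon>0$. For large
$n$, Bernstein's inequality gives, uniformly in $k$ and $x$,
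\[
\P\big(S'_k(x)\geqslant\varepsilon n\big)
\leqslant2\exp\Big(-\frac{\varepsilon^2n}{2Hm\,(C_0\alpha+2\varepsilon)}\Big)\leqslant n^{-3}.
\]
The random function $S'_k$ is independent of $B_k$. Conditioning on $B_k$, we see that the same
bound holds when $x$ is the $j$-th point of $B_k$, if that point exists. Each of
$X_1,\ldots,X_n$ is the $j$-th point of $B_k$ for some $1\leqslant j\leqslant n$ and
$0\leqslant k<n$. A union bound over these $n^2$ pairs shows that, with probability at least
$1-1/n$, we have $\max_{i\leqslant n}|D(X_i)|\leqslant\varepsilon+(2Hm+L+HR)/n$. This proves (i).

\paragraph{Proof of (ii).}
Let $\varepsilon_n=\max_{i\leqslant n}|D(X_i)|$, and define $S_k$ as $S_k'$ with $U_l$ in place of
$U'_l$. Let $x$ be one of $X_1,\ldots,X_n$, lying in $B_k$ with $k\geqslant1$. By \eqref{eq:U} and
\eqref{eq:D},
\[
|D(x)|\leqslant a+a',\qquad a=S_k(x)/n,\qquad a'=H(\theta_k+R)/n .
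\]
Thus $D(x)^2\leqslant a|D(x)|+\varepsilon_na'\leqslant\frac12(a^2+D(x)^2)+\varepsilon_na'$, which
gives $D(x)^2\leqslant a^2+2\varepsilon_na'$. For the points of $B_0$ we simply use
$D(x)^2\leqslant\varepsilon_n^2$. Summing over the design points,
\[
\mu_n(D^2)\leqslant\frac1{n^3}\sum_{k=1}^n\xi_k(S_k^2)
+\frac{2\varepsilon_nH}{n^2}\Big(\sum_{k=1}^n\theta_k^2+nR\Big)+\frac{\varepsilon_n^2T_0}{n}.
\]
The last two terms are $o_\P(H/n)$ by (i). For the first, $S_k$ is independent of $\xi_k$, so
\eqref{eq:kac}, Doob's $L_2$ inequality and \eqref{eq:U} give
\[
\E[\xi_k(S_k^2)]=\alpha\int\E[S_k(x)^2]\,\pi(dx)
\leqslant4\alpha n\,\E\int U_1^2\,d\pi\leqslant4\alpha nHC_0\,\E[\theta_1^2].
\]
Hence $\mu_n(D^2)=O_\P(H/n)=O_\P(n^{-1}h^{-d})$.\qed

\end{document}
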